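\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\li}{li}

\title{Primes and algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_1<p_2<\cdots$ be the primes. We show that neither $\sum z^{p_n}$ nor
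$\sum p_nz^n$ satisfies an algebraic differential equation, of any order or
degree. The same is true of the generating function for partitions into primes.
In fact these three functions and all their derivatives are algebraically
independent over the field of functions meromorphic at $z=1$. The proof uses the
prime number theorem to reduce the problem to one about factorially divergent
series, which we treat with the asymptotic calculus of Bender and Borinsky.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $p_1<p_2<\cdots$ be the primes, and for $|z|<1$ put
\[
 F(z):=\sum_{n\ge1}z^{p_n},\qquad
 P(z):=\sum_{n\ge1}p_nz^n,\qquad
 \Pi(z):=\prod_{n\ge1}(1-z^{p_n})^{-1}.
\]
A function $f$ is \emph{differentially algebraic} if
$Q(z,f,f',\ldots,f^{(r)})$ vanishes identically for some $r$ and some nonzero
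polynomial $Q$ over $\CC$. Otherwise it is \emph{differentially
transcendental}.\footnote{Rubel \cite{RUB} surveys the subject.}
An equation of this kind for $F$ or for $P$ would amount to a finite recursive
description of the primes in terms of convolutions. It is natural to ask whether
one exists.

Some arithmetic sequences do have such a description. Jacobi \cite{JAC} found a
third order equation for the theta series, so $\sum z^{n^2}$ is differentially
algebraic, and so is the generating function for unrestricted partitions. On the
other side, H\"older \cite{HOL} proved that the gamma function is differentially
transcendental. Ostrowski \cite{OST} did the same for a large class of Dirichlet
series, which includes $\sum p_n^{-s}$. His criterion rests on the linear
independence of the exponents $\log p_n$, so it says nothing about power series.
For those there is the gap theorem of Lipshitz and Rubel \cite{LR}, by which
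$\sum z^{n_k}$ is differentially transcendental if $n_{k+1}/n_k\to\infty$. The
gaps between primes are far too short for it to apply.

What has been known about our three functions concerns \emph{linear} equations.
By the P\'olya--Carlson theorem \cite{CAR}, a power series with integer
coefficients and radius of convergence $1$ is rational or has a natural
boundary. A natural boundary rules out linear equations with polynomial
coefficients, but Jacobi's example shows that it does not rule out nonlinear
ones. Flajolet, Gerhold and Salvy \cite{FGS} gave an asymptotic proof that $P$
satisfies no linear equation: the term $n\log\log n$ in the expansion of $p_n$
forces behavior at $z=1$ that no solution can have. This too is special to the
linear case. Iterated logarithms are differentially algebraic, as are the
logarithmic integral and its inverse.

As far as we know, the nonlinear question has remained open. We answer it here.
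Like the authors of \cite{FGS} we work near $z=1$, but we use the whole
asymptotic expansion there, and find the obstruction in the manner of its
divergence.

Our main result goes beyond the question in three respects. First, the
coefficients of the equation need only be meromorphic at $z=1$. Second, the
equation may involve $P(z)$, $\Pi(z)$ and $F(z),F(z^2),F(z^3),\ldots$ together.
Third, the primes may be replaced by any set that obeys a prime number theorem
with a modest error term. The full statement is Theorem~\ref{thm:general} in
\S\ref{sec:main}. For now we record a special case.

\begin{theorem}\label{thm:main}
Each of the functions $F$, $P$ and $\Pi$ is differentially transcendental.
\end{theorem}

The same then holds for the generating functions of the prime counting function
and of the gaps between primes, since
\[
 \sum_{n\ge1}\pi(n)z^n=\frac{F(z)}{1-z},\qquad
 \sum_{n\ge1}(p_{n+1}-p_n)z^n=\frac{1-z}{z}P(z)-2.
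\]
It also holds for $F^2$, whose coefficients count representations as a sum of
two primes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and terminology}\label{sec:notation}

\begin{enumerate}[label=---,itemsep=0pt]
\item $\CC[[x]]$ is the ring of formal power series in $x$, and $\CC((x))$ is
 its field of fractions. The coefficient of $x^k$ in $\varphi$ is $[x^k]\varphi$.
\item For $\varphi\in\CC[[x]]$ we put
 $\e^{\varphi}:=\e^{\varphi(0)}\sum_{n\ge0}(\varphi-\varphi(0))^n/n!$.
\item We reserve the letter $h$ for Euler's series $h:=\sum_{k\ge0}k!\,x^k$.
\item If $B(\xi)$ is holomorphic at $\xi=0$, then
 $\cL B:=\sum_{k\ge0}B^{(k)}(0)\,x^k\in\CC[[x]]$.
\item An infinite family is algebraically independent if each of its finite
 subfamilies is. Independence over an integral domain means independence over
 its field of fractions.
\item $\theta$ is the operator $z\,\mathrm{d}/\mathrm{d}z$.
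\item $\li(X)$ is the principal value of $\int_0^X\mathrm{d}u/\log u$. It is an
 increasing bijection from $(1,\infty)$ to the real line.
\item Both $U\ll V$ and $U=O(V)$ mean that $|U|$ is at most a constant times
 $V$. The constant may depend on anything that has been fixed, such as the order
 of a derivative or the length of an expansion.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof strategy}\label{sec:outline}

Put $z=\e^{-t}$ and $s=\log(1/t)$, and let $t\to0^+$. By the prime number
theorem, $t^{j+1}\theta^jF$ has the asymptotic expansion
\[
 \sum_{k\ge0}(-1)^k\,\Gamma^{(k)}(j+1)\,s^{-k-1}.
\]
Given a differential equation for $F$, we keep only the terms that carry the
lowest power of $t$. This leaves a polynomial relation among the formal series
above. Now the $k$th coefficient of the $j$th series is asymptotic to
$k!/(j+1)^{k+1}$. Each series therefore diverges faster than all later ones, and
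this prevents it from being algebraic over them.

To make the last step precise we attach to each $\lambda>0$ a derivation
$\Delta_\lambda$, which records the part of a series whose coefficients grow
roughly like $k!\,\lambda^{-k}$. This device is not new. It goes back to Bender
\cite{BEN} and was formulated as a derivation by Borinsky \cite{BOR}. It is an
elementary case of the alien derivations of \'Ecalle \cite{ECA}, whose use in
proving independence of divergent series is a familiar idea in resurgence
theory. We prove the little that we need of it.

The function $P$ is harder, for two reasons. The usual expansion of $p_n$
(see \cite{AT}) contains iterated logarithms, and it is already divergent, in a
way that masks the differences between the $\theta^jP$. We remove the iterated
logarithms by writing $t=w\e^{-w}$ and expanding in $x=1/w$. The fastest
divergence is then carried entirely by $h$ and $\e^{-h}$, and what remains is a
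sequence of series $N_0,N_1,\ldots$ with
\[
 \Delta_2N_i=\tfrac12(-h)^i\e^{h}.
\]
These all diverge at the same rate. However, applying $\Delta_2$ to a relation
among them produces a polynomial equation for $h$ over the ring that they
generate. That is impossible, because $h$ diverges faster than they do.

Finally, the expansions for $F$ and $\Pi$ proceed in powers of $1/s$, and those
for $P$ in powers of $1/w$. The discrepancy $w-s=\log w$ makes the two families
independent of one another.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An application of Bender--Borinsky}\label{sec:formal}

\subsection{Main results}

The primes play no part in this section. Our first result will be used for $F$
and $\Pi$.

\begin{theorem}[Independence from poles]\label{thm:poles}
Let $B_1,\ldots,B_n$ be meromorphic on $\CC$, with all poles simple and lying in
$(0,\infty)$. Suppose that no nontrivial linear combination of $B_1,\ldots,B_n$
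is entire. Then $\cL B_1,\ldots,\cL B_n$ are algebraically independent over
$\CC(x)$.
\end{theorem}

We apply it to the functions
\begin{equation}\label{eq:B}
\begin{aligned}
 B_{m,j}(\xi)&:=m^{\xi-1}\,\Gamma(j+1-\xi) &&(m\ge1,\ j\ge0),\\
 B_{0,j}(\xi)&:=\zeta(2-\xi)\,\Gamma(j+1-\xi) &&(j\ge1).
\end{aligned}
\end{equation}

\begin{corollary}\label{cor:B}
The series $\cL B_{m,j}$, with $(m,j)$ ranging over all the pairs in
\eqref{eq:B}, are algebraically independent over $\CC(x)$.
\end{corollary}

\begin{proof}[Deduction of Corollary \ref{cor:B}]
We have $\Gamma(j+1-\xi)=(1-\xi)\cdots(j-\xi)\,\Gamma(1-\xi)$. A nontrivial
finite linear combination of the functions \eqref{eq:B} therefore has the form
\[
 \Gamma(1-\xi)\Big((1-\xi)\zeta(2-\xi)\,q_0(\xi)+\sum_{m\ge1}q_m(\xi)\,m^{\xi}\Big),
\]
with finitely many polynomials $q_m$, not all zero. The second factor is entire,
so all poles are simple and lie at positive integers.

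Suppose that there are no poles. Then the second factor vanishes at every
positive integer. For even $n\ge4$ we have $\zeta(2-n)=0$, and hence
$\sum_{m\ge1}q_m(n)m^n=0$. As $n\to\infty$ the largest $m\ge1$ with $q_m\ne0$
would dominate, so there is no such $m$. For odd $n\ge3$ we have
$\zeta(2-n)\ne0$, so $q_0(n)=0$. Thus $q_0=0$ too, a contradiction. Hence
Theorem~\ref{thm:poles} applies to every finite subfamily.
\end{proof}

Next we define the series that govern $P$. For an integer $i\ge0$, a real $v$
and a complex $x$ with $|xv|<1$, let
\begin{equation}\label{eq:Phi}
 I(v,x):=\int_0^v\frac{\e^u}{1+xu}\dd u,\qquad
 \Phi_i(v,x):=I(v,x)^i\,\e^{-I(v,x)}\,\frac{\e^{2v}}{1+xv}.
\end{equation}
These are holomorphic in $x$. Suppose that $|xv|\le1/2$. For $u$ between $0$ and
$v$, the number $1/(1+xu)$ then lies in the disc with diameter $[2/3,2]$. So
$|I|\le2$ if $v\le0$, while $|I|\le2\e^v$ and
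$\operatorname{Re}I\ge\frac23(\e^v-1)$ if $v>0$. It follows that
\begin{equation}\label{eq:W}
 \Phi_i(v,x)\ll W(v)\quad(|xv|\le\tfrac12),\qquad
 W(v):=\begin{cases}\e^{2v}&v\le0,\\ \e^{-6v}&v>0.\end{cases}
\end{equation}
By Cauchy's inequality,
\begin{equation}\label{eq:cauchy}
 [x^k]\Phi_i(v,x)\ll(2|v|)^k\,W(v)\qquad(k\ge0,\ v\ne0).
\end{equation}
The constants in \eqref{eq:W} and \eqref{eq:cauchy} depend only on $i$. We may
thus define elements of $\CC[[x]]$ by
\begin{equation}\label{eq:NM}
 N_i:=\sum_{k\ge0}x^k\int_{-\infty}^{\infty}[x^k]\Phi_i(v,x)\dd v,\qquad
 M_j:=\e^{-h}\sum_{i=0}^j\binom ji h^{j-i}N_i.
\end{equation}

\begin{theorem}[Independence for the $n$th prime]\label{thm:M}
The series $M_0,M_1,M_2,\ldots$ are algebraically independent over $\CC(x)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:poles}}

\begin{definition}\label{def:R}
Let $\lambda>0$. A series $\varphi=\sum a_kx^k$ belongs to $\cR_\lambda$ if
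there are complex numbers $c_0,c_1,\ldots$ such that, for each fixed $L\ge0$,
\[
 a_k=\sum_{0\le m<L}c_m\frac{(k-m)!}{\lambda^{k-m}}
   +O\Big(\frac{(k-L)!}{\lambda^{k}}\Big)\qquad(k\to\infty).
\]
The $c_m$ are determined one after another by this condition, and we put
$\Delta_\lambda\varphi:=\sum c_mx^m\in\CC[[x]]$.
\end{definition}

Part (i) of the next lemma is due to Bender and Borinsky \cite{BEN,BOR}.

\begin{lemma}\label{lem:R}
Let $\lambda>0$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\cR_\lambda$ is a $\CC$-algebra, and $\Delta_\lambda$ is a linear map with
 $\Delta_\lambda(\varphi\psi)=\varphi\,\Delta_\lambda\psi+\psi\,\Delta_\lambda\varphi$.
\item If $[x^k]\varphi\ll k!\,\mu^{-k}$ for some $\mu>\lambda$, then
 $\varphi\in\cR_\lambda$ and $\Delta_\lambda\varphi=0$. In particular, the
 algebra $\ker\Delta_\lambda$ contains $\CC[x]$, and it contains $\cR_\mu$ for
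 every $\mu>\lambda$.
\item If $\varphi\in\cR_\lambda$ and $\Delta_\lambda\varphi\ne0$, then $\varphi$
 is transcendental over $\ker\Delta_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only products need attention. On replacing $x$ by $\lambda x$ we may assume
that $\lambda=1$. Let $a_k,b_k,c_k,d_k$ be the coefficients of
$\varphi,\psi,\Delta_1\varphi,\Delta_1\psi$ respectively. The case $L=0$ of the
definition gives $a_k,b_k\ll k!$. Fix $L$ and let $k$ be large. For $L<i<k-L$ we
have $i!\,(k-i)!\le(L+1)!\,(k-L-1)!$, so
\[
 \sum_{L\le i\le k-L}a_ib_{k-i}\ll(k-L)!.
\]
For $i<L$ we have
\[
 a_ib_{k-i}=\sum_{m<L-i}a_id_m\,(k-i-m)!+O\big((k-L)!\big),
\]
and similarly for $a_{k-i}b_i$. Adding these estimates gives
\[
 [x^k](\varphi\psi)=\sum_{n<L}(k-n)!\sum_{i+m=n}(a_id_m+b_ic_m)+O\big((k-L)!\big),
\]
as required.

(ii) For fixed $L$ we have $k!\,\mu^{-k}\ll(k-L)!\,\lambda^{-k}$.

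(iii) Suppose that $Q$ is a nonzero polynomial over $\ker\Delta_\lambda$, of
least degree, with $Q(\varphi)=0$. Then $Q$ is not constant. By (i),
$Q'(\varphi)\,\Delta_\lambda\varphi=0$. Since $\CC[[x]]$ is a domain,
$Q'(\varphi)=0$, which contradicts the choice of $Q$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:poles}]
Let $\cV$ be the span of $B_1,\ldots,B_n$. It has dimension $n$, and each of its
nonzero members has a pole. As $\cL$ is linear, it is enough to prove the
theorem for any one basis of $\cV$.

Let $\lambda_1$ be the least pole of any member of $\cV$. Since poles are
simple, the members that are regular at $\lambda_1$ form a subspace of
codimension one. By repeating this within the subspace, we obtain a basis, again
denoted $B_1,\ldots,B_n$, in which the least pole of $B_i$ is $\lambda_i$ and
$\lambda_1<\cdots<\lambda_n$.

For some $\rho_i\ne0$, the function $B_i(\xi)-\rho_i/(1-\xi/\lambda_i)$ is
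holomorphic on a closed disc about $0$ of radius $\mu_i>\lambda_i$. Hence
\[
 [x^k]\,\cL B_i=\rho_i\,k!\,\lambda_i^{-k}+O\big(k!\,\mu_i^{-k}\big).
\]
Thus $\cL B_i\in\cR_{\lambda_i}$ and $\Delta_{\lambda_i}\cL B_i=\rho_i\ne0$. By
Lemma~\ref{lem:R} (ii) and (iii), $\cL B_i$ is transcendental over
$\CC[x,\cL B_{i+1},\ldots,\cL B_n]$. This holds for every $i$, and the theorem
follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:M}}

The main step is the following computation.

\begin{lemma}\label{lem:N}
For each $i\ge0$ we have $N_i\in\cR_2$ and $\Delta_2N_i=\frac12(-h)^i\e^{h}$.
\end{lemma}

\begin{proof}
Fix $i$ and $L$, and write $(-h)^i\e^h=\sum c_mx^m$. Let $k\ge100(L+1)$ and put
$\rho:=k/100$. We split the integral that defines $[x^k]N_i$ at $v=-\rho$. By
\eqref{eq:cauchy} and the inequality $k!\ge(k/\e)^k$, the range $v>-\rho$
contributes
\[
 \ll(2\rho)^k+\int_0^\infty(2v)^k\e^{-6v}\dd v\ll k!\,3^{-k}.
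\]

Now let $v=-r$ with $r\ge\rho\ge1$. As power series in $x$,
\[
 I:=I(-r,x)=-\sum_{m\ge0}\gamma_m(r)x^m,\qquad
 \gamma_m(r):=\int_0^ru^m\e^{-u}\dd u.
\]
Write $J:=I^i\e^{-I}=\sum J_m(r)x^m$. By \eqref{eq:Phi},
\begin{equation}\label{eq:conv}
 [x^k]\Phi_i(-r,x)=\e^{-2r}\sum_{m=0}^kJ_m(r)\,r^{k-m}.
\end{equation}

To bound the terms with $m\ge L$, we give $\CC[x]/(x^{k+1})$ the norm
\[
 \|g\|:=\sum_{m=0}^k\big|[x^m]g\big|\,r^{\min(m,L)-m}.
\]
This norm is submultiplicative, because $r\ge1$ and
$\min(m+m',L)\le\min(m,L)+\min(m',L)$. We always have
$0\le\gamma_m(r)\le m!$, and for $m>L$ we also have
$\gamma_m(r)\le r^{m-L-1}(L+1)!$. Hence
\[
 \|I\|\le\sum_{m\le L}m!+\frac{k\,(L+1)!}{r}\ll1,
\]
uniformly in $k$ and $r\ge k/100$. Therefore
$\|J\|\le\|I\|^i\e^{\|I\|}\ll1$, and
\[
 \sum_{m=L}^k|J_m(r)|\,r^{k-m}\le r^{k-L}\|J\|\ll r^{k-L}.
\]

For $m<L$ we have $\gamma_m(r)=m!+O(\e^{-r/2})$. The coefficient $J_m(r)$ is a
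fixed entire function of $\gamma_0(r),\ldots,\gamma_m(r)$, whose value at
$(0!,\ldots,m!)$ is $c_m$. So $J_m(r)=c_m+O(\e^{-r/2})=c_m+O(r^{-L})$, and
\eqref{eq:conv} becomes
\[
 [x^k]\Phi_i(-r,x)=\e^{-2r}\Big(\sum_{m<L}c_mr^{k-m}+O\big(r^{k-L}\big)\Big)
 \qquad(r\ge\rho).
\]
We integrate this over $r\ge\rho$. Extending the integrals of the main terms to
$r\ge0$ costs $O(\rho^k)=O(k!\,3^{-k})$. Since
$\int_0^\infty r^n\e^{-2r}\dd r=n!/2^{n+1}$, we arrive at
\[
 [x^k]N_i=\sum_{m<L}\frac{c_m}{2}\,\frac{(k-m)!}{2^{k-m}}
 +O\Big(\frac{(k-L)!}{2^k}\Big). \qedhere
\]
\end{proof}

Let $\cB$ be the set of series $\varphi$ with $[x^k]\varphi\ll k!\,\mu^{-k}$ for
some $\mu>1$. By Lemma~\ref{lem:R}, it is the union of the nested algebras
$\cR_\mu$ with $\mu>1$, and it lies in $\ker\Delta_1$. It is closed under
$\mathrm{d}/\mathrm{d}x$. It contains $x$ and, by Lemma~\ref{lem:N}, every $N_i$.

\begin{lemma}\label{lem:h}
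The series $h$ and $\e^{-h}$ are algebraically independent over $\cB$.
\end{lemma}

\begin{proof}
Let $\mathbb{K}$ be the field of fractions of $\cB$. Plainly $h\in\cR_1$ and
$\Delta_1h=1$. So $h$ is transcendental over $\mathbb{K}$, by
Lemma~\ref{lem:R}~(iii). Comparing coefficients shows that
\begin{equation}\label{eq:euler}
 x^2h'=(1-x)h-1,
\end{equation}
so $\mathbb{K}(h)$ is closed under differentiation.

Suppose that $E:=\e^{-h}$ is algebraic over $\mathbb{K}(h)$, with minimal
equation $\sum_{i=0}^nR_iE^i=0$. Here $n\ge1$, $R_n=1$ and $R_0\ne0$. We
differentiate, using $E'=-h'E$, and add $nh'$ times the original equation. This
gives
\[
 \sum_{i<n}\big(R_i'+(n-i)h'R_i\big)E^i=0.
\]
By minimality all the coefficients vanish. In particular $R_0'/R_0=-nh'$.

By \eqref{eq:euler}, differentiation does not raise the degree in $h$ of an
element of $\mathbb{K}[h]$. As $R_0$ is a quotient of two such elements,
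$R_0'/R_0$ has degree at most $0$ as a rational function of $h$. But $-nh'$ has
degree $1$, which is a contradiction.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:M}]
Fix $n\ge0$. We first show that $N_0,\ldots,N_n$ are algebraically independent
over $\CC(x)$. If they are not, choose a nonzero $Q\in\CC[x][Y_0,\ldots,Y_n]$
with $Q(N_0,\ldots,N_n)=0$, of least total degree in the $Y_i$. We apply
$\Delta_2$. By Lemmas \ref{lem:R} and \ref{lem:N},
\[
 \tfrac12\,\e^h\sum_{i=0}^n\frac{\partial Q}{\partial Y_i}(N_0,\ldots,N_n)\,(-h)^i=0.
\]
The sum is a polynomial in $h$ with coefficients in $\cB$. By Lemma~\ref{lem:h},
every $\partial Q/\partial Y_i$ vanishes at $(N_0,\ldots,N_n)$. By the choice of
$Q$, all these partial derivatives are zero as polynomials. Hence $Q\in\CC[x]$,
and so $Q=0$, a contradiction.

Together with Lemma~\ref{lem:h}, this shows that the field
$\CC(x)(h,\e^{-h},N_0,\ldots,N_n)$ has transcendence degree $n+3$ over $\CC(x)$.
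The relations in \eqref{eq:NM} are triangular, so this field is also generated
by the $n+3$ elements $h,\e^{-h},M_0,\ldots,M_n$. These elements are therefore
algebraically independent over $\CC(x)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An application of the prime number theorem}\label{sec:PNT}

Let $\cA=\{a_1<a_2<\cdots\}$ be a set of positive integers. We assume only the
following about it.

\begin{hypothesis}\label{hyp:PNT}
There is a $\delta>0$ such that, for each fixed $C>0$,
\[
 \#\{a\in\cA:a\le X\}=\delta\li(X)+O\big(X(\log X)^{-C}\big)\qquad(X\ge2).
\]
\end{hypothesis}

For $|z|<1$ and integers $m\ge1$, put
\begin{equation}\label{eq:gen}
 F_m(z):=\sum_{n\ge1}z^{ma_n},\qquad
 P_{\cA}(z):=\sum_{n\ge1}a_nz^n,\qquad
 \Pi_{\cA}(z):=\prod_{n\ge1}(1-z^{a_n})^{-1}.
\end{equation}
From now on $t$ is small and positive, and functions of $z$ are evaluated at
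$z=\e^{-t}$. We define $s$ and $w>1$ by
\begin{equation}\label{eq:sw}
 s:=\log(1/t),\qquad w\e^{-w}=\delta t.
\end{equation}
Thus $s=w-\log w+\log\delta$, and both $s$ and $w$ tend to infinity as
$t\to0^+$.

\begin{definition}\label{def:expansion}
Let $\ell$ be a second indeterminate, and let $\cS$ be the integral domain of
formal series $\varphi=\sum_{k\ge k_0}c_k(\ell)x^k$, where $k_0$ is an integer
and each $c_k$ lies in $\CC[\ell]$. For a function $g$ of $t$, we write
$g\approx\varphi$ if, for each fixed $L$,
\[
 g=\sum_{k<L}c_k(\log w)\,w^{-k}+O\big(w^{-L+1/2}\big)\qquad(t\to0^+).
\]
\end{definition}

The relation $\approx$ is compatible with sums and products. By looking at the
first nonzero term we see that
\begin{equation}\label{eq:size}
 g\approx\varphi\ne0\quad\text{implies}\quad w^{-C}\le|g|\le w^{C}
\end{equation}
for some $C$ and all small $t$. By \eqref{eq:sw},
\begin{equation}\label{eq:sigma}
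 \frac1s\approx\sigma:=\frac{x}{1-(\ell-\log\delta)x}.
\end{equation}
Since $\sigma$ begins with the term $x$, the substitution
$\varphi\mapsto\varphi(\sigma)$ is an injective ring homomorphism from
$\CC[[x]]$ to $\cS$.

\begin{theorem}[Expansions at $z=1$]\label{thm:expand}
Assume Hypothesis \ref{hyp:PNT}. In the notation of \eqref{eq:B} and
\eqref{eq:NM}, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item $t^{j+1}\theta^jF_m\approx\delta\sigma\cdot(\cL B_{m,j})(\sigma)$ for
 $m\ge1$ and $j\ge0$.
\item $t^{j+1}\theta^j\log\Pi_{\cA}\approx\delta\sigma\cdot(\cL B_{0,j})(\sigma)$
 for $j\ge1$.
\item $t^{j+2}\theta^jP_{\cA}\approx(\delta x)^{-1}M_j$ for $j\ge0$.
\end{enumerate}
\end{theorem}

The first two parts are instances of a routine Abelian lemma.

\begin{lemma}\label{lem:abel}
Assume Hypothesis \ref{hyp:PNT}. Let $K$ be continuously differentiable on
$(0,\infty)$, with $|K(u)|+|uK'(u)|\ll\e^{-u/2}$. Put
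$B(\xi):=\int_0^\infty K(u)u^{-\xi}\dd u$ for $\operatorname{Re}\xi<1$. Then
\[
 t\sum_{a\in\cA}K(at)\approx\delta\sigma\cdot(\cL B)(\sigma).
\]
\end{lemma}

\begin{proof}
Fix $L$. The terms with $a\le t^{-1/2}$ contribute $O(t^{1/2})$ to the left-hand
side. For $X\ge t^{-1/2}$ the error term in Hypothesis~\ref{hyp:PNT} is
$O(Xs^{-L-1})$. Also $\int_0^\infty Xt\,|K'(Xt)|\dd X\ll1/t$. Partial summation,
followed by the substitution $u=Xt$, therefore gives
\[
 t\sum_{a\in\cA}K(at)=\delta\int_{t^{1/2}}^\infty\frac{K(u)}{s+\log u}\dd u
 +O\big(s^{-L-1}\big).
\]
In the range of integration $s+\log u\ge s/2$, so
\[
 \frac1{s+\log u}=\sum_{k<L}\frac{(-\log u)^k}{s^{k+1}}
 +O\Big(\frac{|\log u|^L}{s^{L+1}}\Big).
\]
We insert this and extend each integral to $(0,\infty)$, at a cost of
$O(t^{1/3})$. Since $B^{(k)}(0)=\int_0^\infty K(u)(-\log u)^k\dd u$, we obtain
\[
 t\sum_{a\in\cA}K(at)=\delta\sum_{k<L}B^{(k)}(0)\,s^{-k-1}+O\big(s^{-L-1}\big).
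\]
The lemma now follows from \eqref{eq:sigma}.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:expand} \textup{(i)} and \textup{(ii)}]
We have $t^j\theta^jF_m=\sum_{a\in\cA}K(at)$ with $K(u)=(mu)^j\e^{-mu}$. For
this $K$, the function $B$ of Lemma~\ref{lem:abel} is $B_{m,j}$. This proves (i).

Since $\log\Pi_{\cA}=\sum_{m\ge1}F_m/m$, for $j\ge1$ we have
$t^j\theta^j\log\Pi_{\cA}=\sum_{a\in\cA}K_j(at)$, where
\[
 K_j(u):=\sum_{m\ge1}\frac{(mu)^j\e^{-mu}}{m}
 =u^j\Big(-\frac{\mathrm{d}}{\mathrm{d}u}\Big)^{j-1}\frac1{\e^u-1}.
\]
The function $K_j$ is bounded near $0$, is $O(u^j\e^{-u})$ for $u\ge1$, and
satisfies $uK_j'=jK_j-K_{j+1}$. So Lemma~\ref{lem:abel} applies, with
$B=\sum_{m\ge1}B_{m,j}/m=B_{0,j}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expand} \textup{(iii)}]
For $y\ge2$ define $b(y)>1$ by $\delta\li(b(y))=y$. Both $a_n$ and $b(n)$ have
order $n\log n$. Taking $X=a_n$ in Hypothesis~\ref{hyp:PNT} and using the mean
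value theorem, we find that
\[
 a_n=b(n)+O\big(n(\log n)^{-C}\big)\qquad(n\ge2)
\]
for every fixed $C$. Put
\[
 y_-:=\delta\li(\e^{w/2})=t^{-1/2+o(1)},\qquad
 y_+:=\delta\li(\e^{3w/2})=t^{-3/2+o(1)}.
\]
In the sum $\theta^jP_{\cA}=\sum n^ja_n\e^{-nt}$, the terms with $n\le y_-+1$
contribute at most $t^{-(j+2)/2+o(1)}$, and those with $n\ge y_+-1$ contribute
$O(1)$. Between these limits, $y^jb(y)\e^{-yt}$ changes by a factor
$1+O(t^{1/3})$ over an interval of unit length. Hence, for every fixed $C$,
\[
 \theta^jP_{\cA}=\int_{y_-}^{y_+}y^jb(y)\,\e^{-yt}\dd y+O\big(t^{-j-2}w^{-C}\big).
\]

We substitute $y=\delta\li(\e^{w+v})$ with $|v|\le w/2$, and write
$\eta:=w\e^{-w}\li(\e^w)$. By \eqref{eq:Phi} and \eqref{eq:sw},
\[
 yt=\eta+I(v,1/w),\qquad
 b(y)\dd y=\frac{w}{\delta t^2}\cdot\frac{\e^{2v}}{1+v/w}\dd v.
\]
The binomial theorem then gives
\begin{equation}\label{eq:Pint}
 t^{j+2}\theta^jP_{\cA}=\frac w\delta\,\e^{-\eta}\sum_{i=0}^j\binom ji\eta^{j-i}
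 \int_{-w/2}^{w/2}\Phi_i(v,1/w)\dd v+O\big(w^{-C}\big).
\end{equation}

The classical expansion of the logarithmic integral says that $\eta\approx h$,
and hence $\e^{-\eta}\approx\e^{-h}$. It remains to treat the integral in
\eqref{eq:Pint}. By \eqref{eq:W}, the part with $|v|>w/4$ is $O(\e^{-w/2})$. For
$0<|v|\le w/4$, Taylor's series and \eqref{eq:cauchy} give
\[
 \Phi_i(v,1/w)=\sum_{k<L}w^{-k}\,[x^k]\Phi_i(v,x)+O\big(w^{-L}|v|^L\,W(v)\big).
\]
We integrate this, and use \eqref{eq:cauchy} again to extend the integrals of
the main terms to the whole line, at a cost of $O(\e^{-w/4})$. Thus
$\int_{-w/2}^{w/2}\Phi_i(v,1/w)\dd v\approx N_i$. Now (iii) follows from
\eqref{eq:Pint} and \eqref{eq:NM}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Theorem and Deduction of Theorem \ref{thm:main}}\label{sec:main}

\begin{theorem}\label{thm:general}
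Let $\cA$ satisfy Hypothesis \ref{hyp:PNT}, and define $F_m$, $P_{\cA}$ and
$\Pi_{\cA}$ by \eqref{eq:gen}. Let $f_1,\ldots,f_n$ be distinct members of the
list
\[
 F_m^{(j)},\qquad P_{\cA}^{(j)},\qquad \Pi_{\cA}^{(j)}\qquad(m\ge1,\ j\ge0).
\]
Let $Q$ be a nonzero polynomial in $n$ variables whose coefficients are
functions of $z$ meromorphic at $z=1$. Then there is an $\varepsilon>0$ such that
\[
 Q\big(f_1(z),\ldots,f_n(z)\big)\ne0\qquad(1-\varepsilon<z<1).
\]
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
By the prime number theorem with the classical error term \cite[\S18]{DAV}, we
have $\pi(X)=\li(X)+O(X\exp(-c\sqrt{\log X}))$ for some $c>0$. So the primes
satisfy Hypothesis~\ref{hyp:PNT} with $\delta=1$. For this set $F_1=F$,
$P_{\cA}=P$ and $\Pi_{\cA}=\Pi$, and Theorem~\ref{thm:general} applies.
\end{proof}

We need one more lemma, which separates series in $\sigma$ from series in $x$.

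\begin{lemma}\label{lem:disjoint}
Let $(\varphi_\alpha)$ be a family in $\CC[[x]]$ and $(\psi_\beta)$ a family in
$\CC((x))$, each algebraically independent over $\CC$. Then the elements
$\varphi_\alpha(\sigma)$ and $\psi_\beta$ of $\cS$, taken together, are
algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
A nontrivial relation can be written as $\sum_{i=1}^nV_i\,U_i(\sigma)=0$. Here
the $U_i\in\CC[[x]]$ are distinct monomials in the $\varphi_\alpha$, and so are
linearly independent over $\CC$. The $V_i\in\CC((x))$ are nonzero polynomials in
the $\psi_\beta$, and so are nonzero.

The derivation $\partial/\partial\ell$ of $\cS$ annihilates each $V_i$, and
$\partial\sigma/\partial\ell=\sigma^2$. Writing
$D:=x^2\,\mathrm{d}/\mathrm{d}x$, we deduce that
\[
 \sum_{i=1}^nV_i\cdot(D^kU_i)(\sigma)=0\qquad(0\le k<n).
\]
The field of constants of $D$ in $\CC((x))$ is $\CC$, so the Wronskian
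$\det(D^kU_i)$ is nonzero. It stays nonzero when $\sigma$ is substituted for
$x$. Since $\cS$ is a domain, every $V_i$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We begin with the functions
\begin{equation}\label{eq:list}
 \theta^jF_m\quad(m\ge1,\ j\ge0),\qquad
 \theta^j\log\Pi_{\cA}\quad(j\ge1),\qquad
 \theta^jP_{\cA}\quad(j\ge0).
\end{equation}
Let $u_1,\ldots,u_r$ be distinct members of this list, and let $R$ be a nonzero
polynomial in $r$ variables with coefficients meromorphic at $z=1$. We claim
that there is an integer $d$ such that, for all small $t$,
\begin{equation}\label{eq:claim}
 t^{d+1}\le|R(u_1,\ldots,u_r)|\le t^{d-1}.
\end{equation}

By Theorem~\ref{thm:expand} we may write $u_i=t^{-e_i}g_i$, where $e_i$ is an
integer and $g_i\approx\chi_i\in\cS$. By Corollary~\ref{cor:B}, the series
$\delta x\,\cL B_{m,j}$ are algebraically independent over $\CC$. By
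Theorem~\ref{thm:M}, so are the series $(\delta x)^{-1}M_j$.
Lemma~\ref{lem:disjoint} now shows that $\chi_1,\ldots,\chi_r$ are algebraically
independent over $\CC$.

Write $R=\sum_{\nu}q_{\nu}(z)\,Y_1^{\nu_1}\cdots Y_r^{\nu_r}$, omitting terms
that are zero. Each coefficient satisfies
$q_\nu(\e^{-t})=c_\nu t^{d_\nu}(1+O(t))$, with $c_\nu\ne0$ and $d_\nu$ an
integer. Let $d$ be the least of the integers $d_\nu-\sum_ie_i\nu_i$. Let $R_0$
be the sum of $c_\nu Y_1^{\nu_1}\cdots Y_r^{\nu_r}$ over the $\nu$ for which
this least value is attained. Then $R_0$ is a nonzero polynomial over $\CC$, and
by \eqref{eq:size},
\[
 R(u_1,\ldots,u_r)=t^d\big(R_0(g_1,\ldots,g_r)+O(t^{1/2})\big).
\]
Moreover $R_0(g_1,\ldots,g_r)\approx R_0(\chi_1,\ldots,\chi_r)\ne0$. Another
appeal to \eqref{eq:size} proves \eqref{eq:claim}.

We return to $Q$. For any $f$, the derivatives $f^{(j)}$ and $\theta^jf$ are
related by an invertible triangular linear substitution over $\CC[z,1/z]$. Also,
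for $j\ge1$,
\[
 \theta^j\Pi_{\cA}=\Pi_{\cA}\cdot\big(\theta^j\log\Pi_{\cA}
 +S_j(\theta\log\Pi_{\cA},\ldots,\theta^{j-1}\log\Pi_{\cA})\big)
\]
for a universal polynomial $S_j$. These substitutions are birational, so they
take nonzero polynomials to nonzero polynomials. Hence
\[
 Q(f_1,\ldots,f_n)=\sum_{k=0}^{\kappa}R_k(u_1,\ldots,u_r)\,\Pi_{\cA}^{\,k},
\]
where $u_1,\ldots,u_r$ are distinct members of \eqref{eq:list}, the $R_k$ are
polynomials with coefficients meromorphic at $z=1$, and $R_\kappa\ne0$.

By Theorem~\ref{thm:expand}~(i), we have $\log\Pi_{\cA}\ge F_1\ge t^{-1/2}$ for
small $t$. So $\Pi_{\cA}$ outgrows every power of $1/t$. By \eqref{eq:claim},
for all small $t$ the term with $k=\kappa$ is nonzero and exceeds the sum of the
others in absolute value. This completes the proof.
\end{proof}

Hypothesis~\ref{hyp:PNT} also holds for the primes in any fixed reduced residue
class \cite[\S20]{DAV}, so Theorem~\ref{thm:general} applies to them as well.
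The argument does depend on having a divergent expansion in powers of $1/s$. It
gives no information about the power series of the von Mangoldt function or of
the M\"obius function, for which the corresponding expansions terminate.

\end{document}
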